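\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Casimir Repulsion and the Buckling of Circular Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Casimir energy of the Dirichlet disk in 2+1 dimensions to second order in an arbitrary smooth deformation of the boundary. We prove that the force on the circle is repulsive in minimal subtraction, and determine exactly when this repulsion supports a stable shape. A circle of radius $a$, in equilibrium with line tension $T$ and surface tension $\Sigma$, has positive second variation, translations aside, if and only if $18\pi Ta^2+15\pi\Sigma a^3>G$. The constant $G\approx0.53$ is independent of the renormalization scale, and we enclose it with proven error bounds. The Fourier modes lose stability in order, beginning with the ellipse. Casimir-supported domain walls and axion membranes are saddle points of the one-loop energy whenever their radius exceeds $0.0054$ times the renormalization length.
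\end{abstract}

\section{Background \& Results}

A closed defect shrinks under its own tension unless something holds it open, and the zero-point energy of the fields it confines is a natural candidate. Davies \cite{Davies} proposed this mechanism for circular domain walls and axion membranes, having found numerically that the Casimir force on a Dirichlet disk points outward. An outward force protects the circle only against a change of radius. Here we treat all changes of shape.

Let $\omega_i^2$ be the Dirichlet eigenvalues of a smooth bounded plane domain $\Omega$, and let $\zeta_\Omega(s)=\sum_i\omega_i^{-s}$. The energy to be studied is
\begin{align}
E[\Omega]=T\,|\partial\Omega|+\Sigma\,|\Omega|+E_{\rm Cas}[\Omega],\qquad
E_{\rm Cas}[\Omega]=\FP\,\mu^{s+1}\zeta_\Omega(s),\label{energy}
\end{align}
where $T,\Sigma\ge0$ and $\FP$ is the constant term of the Laurent series at $s=-1$. We keep the normalization $\sum\omega_i$ of \cite{Davies}; for one real scalar, $E_{\rm Cas}$ should be halved. The subtracted pole has residue $-\frac1{256\pi}\oint\kappa^2$, with $\kappa$ the boundary curvature \cite{SW,Sen}. A bending energy is therefore equivalent to a change of $\mu$, and is already included in (\ref{energy}).

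For the unit disk the $\omega_i$ are the Bessel zeros $j_{\ell,k}$. We write
\begin{align}
\zeta_\ell(s)=\sum_{k\ge1}j_{|\ell|,k}^{-s},\qquad
\zeta_\odot(s)=\sum_{\ell\in\mathbb Z}\zeta_\ell(s)=-\frac1{128(s+1)}+c+\mathcal O(s+1).
\end{align}
The outward force on a circle of radius $a$ is then $f/a^2$, where
\begin{align}
f=c+\frac{1-\ln\mu a}{128}.
\end{align}
The result of \cite{Davies} is the estimate $c\approx0.0074\pm0.0038$. This constant had been computed earlier by Leseduarte and Romeo \cite{LR}, and the best value we know of is $c=0.0098540$, obtained by numerical quadrature in \cite{CEK}.

Less is known away from the circle. Zeta functions of nearly circular domains were studied at positive integers in \cite{Kv}. Kitson and Romeo \cite{KR} treated the ellipse to second order in the eccentricity, where it is indistinguishable from a circle, and left the next order open. Second-order formulas exist for deformed spheres \cite{AD} and inhomogeneous drums \cite{Amore}, and conducting elliptic cylinders have been handled numerically \cite{SWK}. A curvature expansion of the nonlocal effective action was recently applied to an oscillating ring \cite{BFGM}. We know of no determination of the shape stability of the disk.

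Our results are governed by one further constant. Put $w_\ell=1/(\ell^2-1)$ for $\ell\ne\pm1$ and $w_{\pm1}=-\frac14$, and define
\begin{align}
\chi(s)=(s-2)\zeta_1(s)+\sum_{\ell\in\mathbb Z}w_\ell\,\zeta_\ell(s-2),\qquad
G=\tfrac12\lim_{s\to-1}\big[17\zeta_\odot(s)+\chi(s)\big].\label{Gdef}
\end{align}
The poles cancel in this limit, so $G=\frac12(17c+X)$ with $X=\FP\chi$. We will prove
\begin{align}
0.0087<c<0.0110,\qquad X=0.8919\pm0.0035,\qquad 0.518<G<0.542.\label{numbers}
\end{align}
These are bounds rather than error estimates. The first adds no digits to \cite{CEK}, but it proves that the force is repulsive at $\mu a=1$. If the numerical value of $c$ from \cite{CEK} is inserted, the last becomes $G=0.5297\pm0.0018$.

Now let $\tau=2\pi Ta^2$ and $\sigma=2\pi\Sigma a^3$. The circle is in equilibrium when $\tau+\sigma=f$, which happens at exactly one radius. Deform that circle to $r=a(1+\varepsilon h(\theta))$, where $h=\sum h_ne^{in\theta}$ is real and smooth. Our main result is that
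\begin{align}
E=E_{\rm circle}+\frac{\varepsilon^2}{a}\sum_{n\in\mathbb Z}H_{|n|}\,|h_n|^2+\mathcal O(\varepsilon^3),
\end{align}
with
\begin{align}
H_0&=\tau+\tfrac32\sigma+\tfrac1{256},\qquad H_1=0,\qquad H_2=9\tau+\tfrac{15}2\sigma-G,\label{low}\\
H_n&=\frac{(n^2-1)(n^2-4)}{4}\,H_0+\frac{n^2(n^2-1)}{12}\,(H_2+B_n),\qquad n\ge2.\label{high}
\end{align}
The $B_n$ are pure numbers, given by the convergent integrals (\ref{Bn}), and they satisfy
\begin{align}
0=B_2\le B_3\le B_4\le\cdots,\qquad B_n\to\infty.\label{mono}
\end{align}

The mode $n=1$ is a translation, and we call the circle stable if $H_n>0$ for every other $n$. Since $H_0>0$, the ratio $H_n/[n^2(n^2-1)]$ increases strictly to infinity for $n\geq2$. The negative modes, if there are any, thus form a finite list $n=2,3,\dots,N$, and
\begin{align}
\boxed{\ \text{the equilibrium circle is stable}\iff 18\pi Ta^2+15\pi\Sigma a^3>G.\ }\label{criterion}
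\end{align}
The sign of the force can be reversed by changing $\mu$, whereas (\ref{criterion}) involves only the tensions and the actual radius.

We also obtain the interior Dirichlet energy at the order left open in \cite{KR}. An ellipse with semi-axes $a(1\pm\varepsilon)$ has, at $\mu a=1$,
\begin{align}
aE_{\rm Cas}=c-\Big(\frac X4-\frac{17}{512}\Big)\varepsilon^2+\mathcal O(\varepsilon^4),\qquad
\frac X4-\frac{17}{512}=0.1898\pm0.0010.\label{ellipse}
\end{align}

\section{Methods}

\subsection{Partial Waves}

Everything will be expressed through the functions
\begin{align}
y_\ell=\frac{xI_\ell'(x)}{I_\ell(x)}=|\ell|+\sum_{k\ge1}\frac{2z}{z+j_{|\ell|,k}^2},\qquad z=x^2.\label{ML}
\end{align}
With $\rho=\sqrt{\ell^2+x^2}$ and $u=x^2/\rho^2$, Bessel's equation becomes
\begin{align}
x\partial_xy_\ell+y_\ell^2=\rho^2.\label{ric}
\end{align}
Hence $0\le y_\ell\le\rho$. Since $j_{|\ell|,k}>|\ell|$, equation (\ref{ML}) gives, for $m\ge1$,
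\begin{align}
|\partial_z^my_\ell|\le m!\,\rho^{2-2m}\,\frac{y_\ell-|\ell|}{z}\le m!\,\rho^{1-2m}.\label{crude}
\end{align}

We need Debye's approximation $Y_\ell=\rho+\sum_{k=0}^4p_k(u)\rho^{-k}$ with an explicit error. Substitution in (\ref{ric}) gives $p_0=-u/2$ and $2p_{k+1}=kup_k-2u(1-u)p_k'-\sum_{i=0}^kp_ip_{k-i}$, so that
\begin{align*}
p_1&=\tfrac12u-\tfrac58u^2,\qquad p_2=-\tfrac12u+\tfrac94u^2-\tfrac{15}8u^3,\qquad
p_3=\tfrac12u-\tfrac{47}8u^2+\tfrac{221}{16}u^3-\tfrac{1105}{128}u^4,\\
p_4&=-\tfrac12u+\tfrac{27}2u^2-\tfrac{531}8u^3+\tfrac{1695}{16}u^4-\tfrac{1695}{32}u^5,\\
p_5&=\tfrac12u-\tfrac{233}8u^2+\tfrac{1057}4u^3-\tfrac{51383}{64}u^4+\tfrac{248475}{256}u^5-\tfrac{414125}{1024}u^6.
\end{align*}
We claim that
\begin{align}
|y_\ell-Y_\ell|\le b(x):=\tfrac74\,u\rho^{-5}\qquad(\ell\ge4,\ x>0).\label{debye}
\end{align}

To prove this, expand $p_k/u$ in Chebyshev polynomials of $2u-1$. The absolute values of the coefficients add up to $\frac12$ for $k=1,\dots,4$, and to $1.189\ldots$ for $k=5$. So $|p_k|\le u/2$ for $k\le4$, and $|p_5|\le1.2u$. Using $\rho\ge4$ and $u/\rho\le2/(3\sqrt3\,\ell)<0.0963$, we bound the residual of $Y_\ell$:
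\begin{align}
R:=x\partial_xY_\ell+Y_\ell^2-\rho^2=-\frac{2p_5}{\rho^4}+\sum_{\substack{1\le i,k\le4\\ i+k\ge5}}\frac{p_ip_k}{\rho^{i+k}},\qquad |R|\le2.52\,u\rho^{-4}.\label{resid}
\end{align}
The difference $d=y_\ell-Y_\ell$ obeys $x\partial_xd+(2Y_\ell+d)d=-R$. As $x\to0$ it equals $-R/(2+2\ell)+\mathcal O(x^4)$, so $|d|<b$ initially. Since $x\partial_xb=(2-7u)b$, at a first point where $|d|=b$ we would have
\begin{align}
|R|\ge(2-7u+2Y_\ell-b)\,b\ge(2\rho+2-8u-0.13)\,b\ge1.46\,\rho\,b>2.55\,u\rho^{-4}.
\end{align}
Here we used $8u-2\le2\rho/\ell$, which is the inequality $(2t-1)^2(t+1)\ge0$ for $t=\ell/\rho$. This contradicts (\ref{resid}), and (\ref{debye}) follows.

\subsection{Shape Variation}

Set $a=1$ and let $\Omega_\varepsilon$ be the deformed disk, with eigenvalues $\lambda_i$ and normalized eigenfunctions $\phi_i$. We use two standard facts. First, for a smooth family of domains the small-time expansion of the heat trace may be differentiated in the parameter, so differentiation in $\varepsilon$ commutes with continuation in $s$ \cite{Seeley}. Second, a boundary moving with normal velocity $V$ shifts the eigenvalues at the rate $\dot\lambda_i=-\oint V(\partial_{\mathbf n}\phi_i)^2$, degenerate levels being summed. This is Hadamard's formula \cite{EI}.

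Given boundary data as a function of $\theta$, solve $\Delta\phi=z\phi$ in $\Omega_\varepsilon$. Let $\Lambda_\varepsilon$ and $D_\varepsilon$ be the operators that return $\partial_{\mathbf n}\phi$ and $\partial_r\phi$ on the boundary. By Green's identity, $\partial_z\Lambda_\varepsilon$ has kernel $\sum_i\partial_{\mathbf n}\phi_i\otimes\partial_{\mathbf n}\phi_i/(\lambda_i+z)^2$. Moreover $V=h\,\hat{\mathbf r}\cdot\mathbf n$, and $D_\varepsilon$ differs from $(\hat{\mathbf r}\cdot\mathbf n)\Lambda_\varepsilon$ by a tangential derivative independent of $z$. Hadamard's formula therefore reads
\begin{align}
\frac{d}{d\varepsilon}\sum_i\partial_z^3\ln(\lambda_i+z)=\Tr\big(h\,\partial_z^3D_\varepsilon\big).\label{had}
\end{align}
The operators on the right form a smooth pseudodifferential family of order $-5$ on the circle, so we may differentiate again under the trace.

The solution $e^{i\ell\theta}I_\ell(xr)/I_\ell(x)$ has boundary value $(1+\varepsilon hy_\ell)e^{i\ell\theta}$ and radial derivative $[y_\ell+\varepsilon h(\rho^2-y_\ell)]e^{i\ell\theta}$, to first order. Thus at $\varepsilon=0$,
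\begin{align}
D_0e^{i\ell\theta}=y_\ell e^{i\ell\theta},\qquad
\dot D_0e^{i\ell\theta}=\sum_nh_n(\rho^2-y_\ell-y_\ell y_{\ell+n})e^{i(\ell+n)\theta}.
\end{align}
To pass to the zeta function, define
\begin{align}
\M[F]=\frac1{\Gamma(s/2)\Gamma(3-s/2)}\int_0^\infty z^{2-s/2}F'''(z)\,dz,
\end{align}
which annihilates quadratic polynomials and sends $\ln(\lambda+z)$ to $\lambda^{-s/2}$. Equation (\ref{had}) gives
\begin{align}
\zeta_{\Omega_\varepsilon}=\zeta_\odot+\varepsilon h_0\,s\zeta_\odot+\varepsilon^2\sum_n|h_n|^2Z_n+\mathcal O(\varepsilon^3),\qquad
Z_n=\frac12\sum_\ell\M\big[\rho^2-y_\ell-y_\ell y_{\ell+n}\big].\label{Zn}
\end{align}
By (\ref{crude}), the third derivative of each bracket is $\mathcal O((1+\rho)^{-4})$, with a constant that grows polynomially in $n$. All sums and integrals therefore converge absolutely for $3<\mathrm{Re}\,s<6$. Equation (\ref{Zn}) is a summed form of Rayleigh's perturbation formula for a nearly circular membrane \cite{Rayleigh}, free of small denominators.

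The three lowest modes can be reduced to Bessel zeta functions. From (\ref{ML}) and (\ref{ric}),
\begin{align}
\M[y_\ell]=s\zeta_\ell(s),\qquad\M[zy_\ell]=-s\zeta_\ell(s-2),\qquad\M[y_\ell^2]=-s^2\zeta_\ell(s).
\end{align}
The recurrences $y_\ell\mp\ell=xI_{\ell\pm1}/I_\ell$ imply, for every integer $\ell$,
\begin{align}
(y_\ell-\ell)(y_{\ell+1}+\ell+1)&=z,\\
2\ell\,(y_{\ell-1}-\ell+1)(y_{\ell+1}+\ell+1)&=z\,(y_{\ell+1}-y_{\ell-1}+2\ell).
\end{align}
These linearize every product in $Z_1$ and $Z_2$ except $y_{-1}y_1=y_1^2$. Under $\M$, shifting the summation index turns $\sum y_\ell y_{\ell+1}$ into $-2\sum y_\ell$, and turns $\sum y_\ell y_{\ell+2}$ into $\sum(w_\ell z-4)y_\ell+2y_1+y_1^2$. We conclude that
\begin{align}
Z_0=\frac{s(s-1)}2\,\zeta_\odot,\qquad Z_1=\frac s2\,\zeta_\odot,\qquad Z_2=\frac s2\,(3\zeta_\odot+\chi).\label{Z012}
\end{align}
The first two are what dilation and translation symmetry require.

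Now restore $a$ and multiply by $(\mu a)^{s+1}$. Since $(\mu a)^{s+1}s\zeta_\odot=\frac1{128(s+1)}-f+\cdots$ and $Z_2=\frac s2(17\zeta_\odot+\chi)-7s\zeta_\odot$, the finite parts of (\ref{Z012}) are
\begin{align}
f+\tfrac1{256},\qquad-\tfrac12f,\qquad7f-G.
\end{align}
The tensions contribute $\varepsilon h_0(\tau+\sigma)+\frac12\varepsilon^2\sum|h_n|^2(\tau n^2+\sigma)$ to $aE$. The total first variation vanishes when $f=\tau+\sigma$, and adding the second-order terms gives (\ref{low}).

For the ellipse, $r/a=1+\varepsilon\cos2\theta-\frac32\varepsilon^2\sin^22\theta+\mathcal O(\varepsilon^3)$. The coefficient of $\varepsilon^2$ in $aE_{\rm Cas}$ is thus $\frac12(7f-G)+\frac34f$. The energy is even in $\varepsilon$, and (\ref{ellipse}) follows.

\subsection{Analytic Continuation of the Higher Modes}

The divergences of $Z_n$ near $s=-1$ are quadratic in $n^2$, so we remove them by subtracting the interpolation through the three modes just found. The Lagrange coefficients are
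\begin{align}
L_0=\frac{(n^2-1)(n^2-4)}4,\qquad L_1=-\frac{n^2(n^2-4)}3,\qquad L_2=\frac{n^2(n^2-1)}{12}=\sum_{k=1}^{n-1}(n-k)k^2.
\end{align}
The remainder turns out to have a sign. With $\alpha=\theta/2$ and $n\ge2$,
\begin{align}
\sum_{m=0}^2L_m\cos m\theta-\cos n\theta=8L_2\sin^4\!\alpha\,\big(1-\Phi_n(\theta)\big),\qquad
\Phi_n=\frac1{L_2}\sum_{k=1}^{n-1}(n-k)\frac{\sin^2k\alpha}{\sin^2\alpha}.\label{trig}
\end{align}
Indeed, the sum on the left equals $1-2n^2\sin^2\alpha+8L_2\sin^4\alpha$. The sequence $n^2\sin^2\alpha-\sin^2n\alpha$ vanishes at $n=0,1$ and has second difference $4\sin^2\alpha\sin^2n\alpha$, and summing twice gives (\ref{trig}). Note that $\Phi_n$ is an even trigonometric polynomial with $0\le\Phi_n\le1=\Phi_n(0)$, and that $\Phi_2=1$.

The factor $16\sin^4\alpha$ is the symbol of a fourth difference in $\ell$. Put $g_\ell=y_{\ell+1}-2y_\ell+y_{\ell-1}$ and $\hat g=\sum g_\ell e^{i\ell\theta}$. Summation by parts in (\ref{Zn}), followed by Parseval's identity, gives
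\begin{align}
Z_n-\sum_{m=0}^2L_mZ_m=L_2\,\M[F_n],\qquad F_n(z)=\frac1{8\pi}\int_{-\pi}^\pi(1-\Phi_n)\,|\hat g|^2\,d\theta.\label{Fn}
\end{align}

For large $\rho$ we have $y_\ell=\rho+p_0+p_1/\rho+\mathcal O(\rho^{-2})$ uniformly. This follows from (\ref{debye}) if $|\ell|\ge4$, and from the large-argument expansion of $I_\ell$ otherwise. The three explicit terms are smooth and homogeneous in $(\ell,x)$, so
\begin{align}
g_\ell=x^2\rho^{-3}+\mathcal O(\rho^{-2}),\qquad g_{\ell+1}-g_\ell=\mathcal O(\rho^{-2}).\label{gest}
\end{align}
Because $1-\Phi_n=\mathcal O(\sin^2\alpha)$, the function $F_n$ is bounded by a multiple of $\sum|g_{\ell+1}-g_\ell|^2=\mathcal O(z^{-3/2})$. Also $F_n'''=\mathcal O(z^{-3/2})$ by (\ref{crude}), and consequently $F_n''=\mathcal O(z^{-1/2})$ and $F_n'=\mathcal O(z^{1/2})$.

Split the integral $\M[F_n]$ at $z=1$. On $z>1$, integrate by parts three times while $\mathrm{Re}\,s>3$; the result is analytic for $-3<\mathrm{Re}\,s<6$. Once $\mathrm{Re}\,s<0$, do the same on $z<1$. The boundary terms at $z=1$ cancel, leaving
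\begin{align}
\M[F_n]=\frac{s}{2\pi}\sin\frac{\pi s}2\int_0^\infty z^{-1-s/2}F_n\,dz,\qquad-3<\mathrm{Re}\,s<0.
\end{align}
There is no pole at $s=-1$, where the value is
\begin{align}
B_n=\int_{-\pi}^\pi W(\theta)\big(1-\Phi_n(\theta)\big)\,d\theta,\qquad W(\theta)=\frac1{8\pi^2}\int_0^\infty|\hat g|^2\,dx\ge0.\label{Bn}
\end{align}
The interpolation reproduces the tension terms exactly, and $H_1=0$. This proves (\ref{high}).

For (\ref{mono}), we show that $\Phi_n$ is nonincreasing in $n$ at each $0<\alpha\le\pi/2$. Let $S_m=\sum_{k\le m}\sin^2k\alpha$ and $K_m=\sum_{k\le m}k^2$. We claim that
\begin{align}
\frac{\sin^2m\alpha}{m^2}\le\frac{S_{m-1}}{K_{m-1}}\qquad(m\ge2).\label{ratio}
\end{align}
If $m\alpha\le\pi$, this holds because $\sin t/t$ decreases on $[0,\pi]$. Otherwise $\cot\alpha<m/\pi$, and
\begin{align}
S_{m-1}=\frac{m-1+\cos^2m\alpha}2-\frac{\sin2m\alpha\,\cot\alpha}4\ge\frac{m-1}2-\frac m{4\pi}\ge\frac{m-1}2-\frac{m^2-1}{6m}=\frac{K_{m-1}}{m^2},
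\end{align}
which again gives (\ref{ratio}). Hence $S_m/K_m$ is nonincreasing, and so is $\Phi_n\sin^2\alpha=\sum_{m<n}S_m\big/\sum_{m<n}K_m$.

Finally, $\Phi_n\to0$ for $\theta\ne0$, so $B_n$ increases to $\int W\,d\theta=\frac1{4\pi}\int_0^\infty\sum_\ell g_\ell^2\,dx$. This is infinite, since (\ref{gest}) gives $\sum g_\ell^2\sim3\pi/(8x)$. The proof of (\ref{mono}) is complete.

\subsection{The Constants: Large Angular Momentum}

It remains to prove (\ref{numbers}). We subtract the Debye terms as in \cite{BEK,LR,CEK}, but bound what is left instead of integrating it numerically. By (\ref{ML}),
\begin{align}
\zeta_\ell(s)=\frac1\pi\sin\frac{\pi s}2\int_0^\infty x^{-s-1}(y_\ell-\ell)\,dx,\qquad1<\mathrm{Re}\,s<2.
\end{align}
For $\ell\ge1$, replacing $y_\ell$ by $Y_\ell$ gives beta integrals. Writing $p_k=\sum_mp_{km}u^m$ and $p_{-1}=1$, the result is
\begin{align}
\hat\zeta_\ell(s)=\sum_{k=-1}^4A_k(s)\,\ell^{-s-k},\qquad
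A_k(s)=\frac{\sin(\pi s/2)}{2\pi}\,\Gamma\Big(\frac{k+s}2\Big)\sum_mp_{km}\frac{\Gamma(m-s/2)}{\Gamma(m+k/2)}.
\end{align}

The difference $\zeta_\ell-\hat\zeta_\ell$ is analytic for $\mathrm{Re}\,s>-5$, and is $\mathcal O(\ell^{-5-\mathrm{Re}\,s})$ locally uniformly there. For $x>\ell/2$ this comes from (\ref{debye}). For $x<\ell/2$ we integrate the Taylor series of $y_\ell-Y_\ell$, which is even and $\mathcal O(\ell^{-5})$ on the complex disk $|x|\le3\ell/4$ \cite[Ch.~10]{Olver}; the sine cancels the resulting poles. The differences may therefore be summed over $\ell$ after continuation. At the two points of interest, (\ref{debye}) gives
\begin{align}
|\zeta_\ell-\hat\zeta_\ell|_{s=-1}\le\frac7{30\pi\ell^4},\qquad|\zeta_\ell-\hat\zeta_\ell|_{s=-3}\le\frac7{20\pi\ell^2}\qquad(\ell\ge4).\label{tail}
\end{align}

Table 1 lists the Laurent expansions, each to the order needed. Here $\zeta_R$ is Riemann's zeta function and $\gamma$ is Euler's constant. The last column follows from $\ell^p/(\ell^2-1)=\ell^{p-2}+\ell^{p-2}/(\ell^2-1)$.

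\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{r|c|c|c}
$k$&$A_k(-1+\delta)$&$A_k(-3+\delta)$&$\sum_{\ell\ge2}\ell^{3-k-\delta}/(\ell^2-1)$\\\hline
$-1$&$-\frac1{2\pi}(P+\frac12)$&$-\frac1{8\pi}(P-\frac14)$&$-\frac74-\big(Q+\frac12\ln2\pi+\frac{\zeta_R(3)}{4\pi^2}\big)\delta$\\
$0$&$-\frac14$&$-\frac14$&$\frac1\delta+\gamma-\frac{11}6$\\
$1$&$\frac1\pi(\frac18P-\frac13)$&$\frac1\pi(\frac{13}{16}P-\frac{95}{96})$&$-\frac34-(Q+\frac12\ln2\pi)\delta$\\
$2$&$-\frac1{256}(1+3\delta)$&$\frac1{256}(81-99\delta)$&$\frac1\delta+\gamma-\frac34$\\
$3$&$-\frac{229}{40320\pi}$&$\frac1\pi(\frac{24947}{40320}-\frac{25}{128}P)$&$\frac34-Q\delta$\\
$4$&$\frac{35}{65536}$&$\frac{111}{65536}$&$\frac14$
\end{tabular}
\caption{Debye terms, with $P=\delta^{-1}+\ln2$ and $Q=\sum_{\ell\ge2}\frac{\ln\ell}{\ell^2-1}=-\sum_{m\ge1}\zeta_R'(2m)=1.0231387\ldots$}
\end{table}

Listing the contributions in the order $k=-1,\dots,4$, we obtain
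\begin{align}
U_1&:=\FP\sum_kA_k(s)\zeta_R(s+k)\nonumber\\
&\phantom{:}=0.0048460+0.0208333+0.0026985-0.0139735-0.0029738+0.0006420=0.0120725,\\
U_2&:=\FP\sum_{\ell\ge2}w_\ell\,\hat\zeta_\ell(s-2)\nonumber\\
&\phantom{:}=0.109341+0.314029-0.400477-0.441389+0.178999+0.000423=-0.239074.
\end{align}
The second sum has residue $\frac{17}{256}-\frac{275}{512\pi}$ at $s=-1$.

\subsection{The Constants: Small Angular Momentum}

For $0\le\ell\le3$ we use five zeros each, together with an error bound for McMahon's expansion. Let $\mathcal N(x)=\frac{\pi x}2|H^{(1)}_\ell(x)|^2$, where $H^{(1)}_\ell$ is the Hankel function. For $\ell<9/2$ it is known \cite[\S13.75]{Watson} that
\begin{align}
\mathcal N(x)=\mathcal N_3(x)+\vartheta\,\frac{n_4}{x^8},\qquad\mathcal N_3(x)=1+\sum_{i=1}^3\frac{n_i}{x^{2i}},\qquad
n_i=\frac{(2i-1)!!}{(2i)!!}\prod_{m=1}^i\Big(\ell^2-\big(m-\tfrac12\big)^2\Big),
\end{align}
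with $0\le\vartheta\le1$. The phase of $H^{(1)}_\ell$ has derivative $1/\mathcal N$. Therefore $j_{\ell,k}=j(\beta_k)$, where $\beta_k=\pi(k+\frac\ell2-\frac14)$ and $j(\beta)$ solves $j'=\mathcal N(j)$ with $j-\beta\to0$ at infinity. McMahon's approximation is $\tilde\jmath=\beta+b_1/\beta+b_2/\beta^3+b_3/\beta^5$, with
\begin{align}
b_1=-n_1,\qquad3b_2=2n_1b_1-n_2,\qquad5b_3=4n_2b_1+n_1(2b_2-3b_1^2)-n_3.
\end{align}

The defect $\mathcal N_3(\tilde\jmath)-\tilde\jmath\,'$ is a power series in $\beta^{-2}$ that starts at $\beta^{-8}$. For $\ell=3$ its coefficients are positive, because $n_i>0>b_i$ for $i\le3$. Its value at $\beta=10$ is $1.462\ldots\times10^{-4}$, so it is at most $14700\beta^{-8}$ for $\beta\ge10$. For $\ell\le2$ and $i\le3$, the numbers $|n_i|$ and $|b_i|$ are at most $2^{-i}$ times their values at $\ell=3$, so the bound improves by a factor of 16.

Table 2 and the inequality $\mathcal N>0.99$ for $x>14$ show that $j\ge0.98\beta$ when $\beta\ge18$, and the same holds for $\tilde\jmath$. On this range $|\mathcal N_3'|\le10\beta^{-3}$. The $n_4$ term is at most $171\beta^{-8}$ for $\ell=3$, and at most $40\beta^{-8}$ for $\ell\le2$. Gronwall's inequality, integrated from infinity, costs a factor $e^{5/18^2}<1.016$ and yields
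\begin{align}
|j_{\ell,k}-\tilde\jmath(\beta_k)|\le M_\ell\,\beta_k^{-7}\quad(k\ge6),\qquad M_0=M_1=M_2=140,\quad M_3=2200.\label{mcm}
\end{align}

Let $e_\ell=\FP\zeta_\ell(s)$ and $v_\ell=\FP\zeta_\ell(s-2)$, and let $\hat e_\ell,\hat v_\ell$ be the same quantities for $\hat\zeta_\ell$. Expanding $j^{-s}$ in powers of $\beta$ gives Hurwitz zeta functions $\zeta_H$. With $q=\frac\ell2+\frac34$, $C=3(b_2+b_1^2)$ and $\psi=\Gamma'/\Gamma$,
\begin{align}
e_\ell&=\pi\zeta_H(-1,q)-\frac{b_1}\pi\big(1+\ln\pi+\psi(q)\big)+\sum_k\Big(j_{\ell,k}-\beta_k-\frac{b_1}{\beta_k}\Big),\label{el}\\
v_\ell&=\pi^3\zeta_H(-3,q)+3\pi b_1\zeta_H(-1,q)-\frac{C(\ln\pi+\psi(q))+b_2+\frac52b_1^2}\pi
+\sum_k\Big(j_{\ell,k}^3-\beta_k^3-3b_1\beta_k-\frac C{\beta_k}\Big).\label{vl}
\end{align}
The corresponding residues are $b_1/\pi$ and $C/\pi$. We have $C=-\frac{25}{128}$ for $\ell=0$, while $b_1=-\frac38$ and $C=\frac{63}{128}$ for $\ell=1$. The residue of $\chi$ is thus
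\begin{align}
\frac9{8\pi}+\frac{25}{128\pi}-\frac{63}{256\pi}+2\Big(\frac{17}{256}-\frac{275}{512\pi}\Big)=\frac{17}{128},
\end{align}
so the limit (\ref{Gdef}) exists. This also provides a check: it gives $Z_2$ the residue $-7/128$, which is the second variation of $-\frac1{256\pi}\oint\kappa^2$ in the mode $n=2$.

For $k\ge6$ we replace $j$ by $\tilde\jmath$ in (\ref{el}) and (\ref{vl}), so that each tail becomes a finite combination of Hurwitz zeta values. Table 2 gives the outcome. By (\ref{mcm}), the replacement changes $e_\ell$ by less than $1.3\times10^{-6}$. It changes $v_\ell$ by at most $3.01M_\ell\sum_{k\ge6}\beta_k^{-5}$, and these sums are below $(1.05,\,0.73,\,0.53,\,0.39)\times10^{-6}$.

\begin{table}[h!]
\centering
\begin{tabular}{l|rrrr}
&$\ell=0$&$\ell=1$&$\ell=2$&$\ell=3$\\\hline
$j_{\ell,1}$&2.40482556&3.83170597&5.13562230&6.38016190\\
$j_{\ell,2}$&5.52007811&7.01558667&8.41724414&9.76102313\\
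$j_{\ell,3}$&8.65372791&10.17346814&11.61984117&13.01520072\\
$j_{\ell,4}$&11.79153444&13.32369194&14.79595178&16.22346616\\
$j_{\ell,5}$&14.93091771&16.47063005&17.95981949&19.40941523\\\hline
(\ref{el}), explicit terms&$-0.0094061$&$-0.5238152$&$-0.8957290$&$-0.8955694$\\
sum over $k\le5$&$-0.0050589$&$0.0002974$&$-0.0297073$&$-0.1063997$\\
sum over $k\ge6$&$-0.0000465$&$0.0000112$&$-0.0013027$&$-0.0071575$\\
$e_\ell$, within $2\times10^{-6}$&$-0.014512$&$-0.523507$&$-0.926739$&$-1.009127$\\
$\hat e_\ell$&&$-0.523599$&$-0.926752$&$-1.009131$\\\hline
(\ref{vl}), explicit terms&$0.01506$&$0.08508$&$-2.28327$&$-6.81283$\\
sum over $k\le5$&$0.03099$&$-0.01281$&$0.01334$&$-0.40449$\\
sum over $k\ge6$&$0.00039$&$-0.00039$&$0.00075$&$-0.02443$\\
$v_\ell$&$0.04645$&$0.07189$&$-2.26918$&$-7.24176$\\
error bound for $v_\ell$&$0.0005$&$0.0004$&$0.0003$&$0.0027$\\
$\hat v_\ell$&&&$-2.27022$&$-7.24430$
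\end{tabular}
\caption{The lowest partial waves. The zeros are standard tabulated values \cite{Tables}, and the error bounds include rounding.}
\end{table}

We can now assemble the constants:
\begin{align}
c&=e_0+2U_1+2\sum_{\ell=1}^3(e_\ell-\hat e_\ell)+r_1=0.00985\pm0.00114,\\
X&=-3e_1-\frac3{8\pi}-v_0-\frac{v_1}2+2U_2+\frac23(v_2-\hat v_2)+\frac14(v_3-\hat v_3)+r_2=0.8919\pm0.0035.
\end{align}
The terms $r_1$ and $r_2$ collect the differences $\zeta_\ell-\hat\zeta_\ell$ with $|\ell|\ge4$. By (\ref{tail}),
\begin{align}
|r_1|\le\frac7{15\pi}\sum_{\ell\ge4}\frac1{\ell^4}<0.001112,\qquad|r_2|\le\frac7{10\pi}\sum_{\ell\ge4}\frac1{\ell^2(\ell^2-1)}<0.00175.
\end{align}
Table 2 contributes less than $0.00002$ and $0.0016$, respectively. Since $G=\frac12(17c+X)$, this proves (\ref{numbers}).

\section{Implications for Physical Defects}

\subsection{Domain Walls in 2+1 Dimensions}

For a wall between degenerate vacua, $\Sigma=0$, and the criterion (\ref{criterion}) becomes
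\begin{align}
2\pi Ta^2>G/9,\qquad0.0575<G/9<0.0603.
\end{align}
The radius proposed in \cite{Davies} has $2\pi Ta^2=c<0.011$. Keeping the derivative of the logarithm at $\mu a=1$ raises this to $f<0.019$, which is still less than a third of what stability needs.

The criterion can also be written in terms of the parameters of the model. At equilibrium $\tau=f$, so the wall is stable precisely when
\begin{align}
\mu a<x_c=\exp\Big[1+\frac{64}9(c-X)\Big],\qquad0.00496<x_c<0.00531.\label{xc}
\end{align}
Because $T/\mu^2=f/(2\pi\mu^2a^2)$ decreases with $\mu a$, this is equivalent to
\begin{align}
\frac T{\mu^2}>\frac G{18\pi x_c^2},\qquad320<\frac G{18\pi x_c^2}<400.
\end{align}
The force remains repulsive out to a radius $e^{128G/9}$ times the largest stable one. This factor exceeds 1500 and does not depend on $\mu$.

In the $\varphi^4$ model of \cite{Davies}, with mass $m$ and coupling $\lambda$, the tension is $T\sim m^3/\lambda$ and the thin-wall approximation needs $ma\gg1$. The value of $\mu$ must come from matching to the microscopic wall, which we have not carried out. If $\mu$ is comparable to the inverse thickness $m$, then (\ref{xc}) fails throughout the thin-wall regime. Stability would instead require an additional bending stiffness, large enough to lower the effective $\mu$ below $x_c/a$.

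\subsection{Axion Membranes}

For a membrane bounded by a string, both tensions are present. At equilibrium,
\begin{align}
H_2=9f-G-\tfrac32\sigma.
\end{align}
At a given radius, moving tension from the string to the membrane makes the circle less stable. Every equilibrium with $\mu a>x_c$ is therefore a saddle point of (\ref{energy}), whatever the ratio of $T$ to $\Sigma$. The unstable direction is planar, so allowing the string to leave the plane cannot remove it. Conversely, $f>2G/15$ guarantees stability against planar deformations for every such ratio.

A classical film bounded by an elastic ring also buckles first into an ellipse \cite{Giomi}. There the ordering of the modes can be read from a polynomial in $n$. For the nonlocal Casimir energy it follows from the positivity of $W$ and the monotonicity of $\Phi_n$.

\section{Conclusion}

We have determined the full second variation of the Dirichlet Casimir energy of the disk. The radial force is repulsive in minimal subtraction, but stability is decided by the elliptical mode, through the scale-independent inequality (\ref{criterion}). That inequality is both necessary and sufficient, because every higher mode is controlled by the modes $n=0,1,2$ and a positive integral.

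These statements concern the one-loop energy of the interior modes, to second order in a static deformation. They do not identify the state into which an unstable circle evolves. For a wall with massless fields on both sides, the exterior modes must be added, and their contribution to $G$ remains to be computed.

\end{document}
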